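# Operadic categories, décalage, and the obstruction to coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner, Kock and Weber characterised operadic categories as the algebras for a modified décalage monad. We show that this monad is induced by a comonad, and we extend their theorem from sets to groupoids and spaces. At each level the algebras are the Segal presheaves on a category of level trees. We then solve the coherence problem for the resulting weak operadic categories: one can be strictified if and only if certain holonomy groups vanish. Strictification fails for an example with six objects, and it is undecidable for finite examples.

## 1. Introduction

Let $\mathbb F$ be the category of the ordinals $\{1,\dots,n\}$, $n\ge0$, and all functions. An *operadic category* [BM] is a small category $O$ with:

- a chosen terminal object, called a *unit*, in each component;
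- a cardinality functor $|{-}|\colon O\to\mathbb F$;
- fibre functors $O/x\to O$, $f\mapsto f^{-1}(i)$, for $i\in|x|$.

We use the axioms as listed in [GKW, §2]. They are equalities, the main one saying that fibres of fibre maps are fibres. An operadic category is *unary* if every object has cardinality $1$.

### Previous results

Garner, Kock and Weber [GKW] construct a modified décalage comonad $\mathsf D_m$ on the lax slice $\mathrm{Cat}/\!/\mathbb F$. The monad induced on its coalgebras has as algebras the more general *lax-operadic* categories. That monad restricts to the strict slice $\mathrm{Cat}_{\ell t}/\mathbb F$ of categories with chosen local terminal objects, although the comonad does not restrict to $\mathrm{Cat}/\mathbb F$. Their main theorem is:

> **[GKW]** $\mathrm{OpCat}$ is isomorphic to the category of algebras for the restricted monad $\tilde{\mathsf D}_m$ on $\mathrm{Cat}_{\ell t}/\mathbb F$.

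In the unary case they also prove a nerve theorem: unary operadic categories are the simplicial sets whose upper décalage is Segal (see also [Ha]).

The strongest later result I know is due to Batanin, Kock and Weber [BKW]. They characterise all operadic categories by a nerve that is a *pseudo*-simplicial symmetric monoidal groupoid, subject to freeness and shuffle conditions. Their theorem concerns strict operadic categories. Weak and $\infty$-versions are proposed in their outlook.

On the weak side, Markl [Ma] treats unordered cardinalities. Markl and Trnka [MT] identify pointed categories with kernels as lax algebras for the arrow 2-monad, and view them as weak unary operadic categories. Strictification is known for Barwick's operator categories [BM, Example 1.5] and for categories with kernels [GKW, §4]. In both cases the fibres are subobjects. I know of no general strictification criterion and no counterexample.

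### New results

The terms below are defined in §§2–5. In brief, $\mathbf B(\mathcal V)$ consists of category objects in $\mathcal V$ over $\mathbb F$, with *cartesian* lax maps. The categories $\mathrm{Op}(\mathcal V)$ and $\mathrm{Loc}(\mathcal V)$ consist of the Segal presheaves on a category $\Theta$ of level trees and on a wide subcategory of $\Theta$, respectively. For a comonad $\mathsf D$, let $\tilde{\mathsf D}$ be the induced monad on its coalgebras.

**Theorem A.** *Let $\mathcal V$ be the $\infty$-category of spaces, or of $N$-truncated spaces for some $N\geq 0$. There is a comonad $\mathsf D$ on $\mathbf B(\mathcal V)$ with*
$$\mathbf B(\mathcal V)^{\mathsf D}\simeq\mathrm{Loc}(\mathcal V),\qquad \big(\mathbf B(\mathcal V)^{\mathsf D}\big)^{\tilde{\mathsf D}}\simeq\mathrm{Op}(\mathcal V).$$
*For $\mathcal V=\mathrm{Set}$, the coalgebras form $\mathrm{Cat}_{\ell t}/\mathbb F$ and $\tilde{\mathsf D}=\tilde{\mathsf D}_m$. Hence $\mathrm{OpCat}\simeq\mathrm{Op}(\mathrm{Set})$.*

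Already for sets, this removes the detour through lax-operadic categories. It also gives all operadic categories a strict, set-valued nerve, whose image is described by the Segal condition alone.

For groupoids, Theorem A yields *weak operadic categories*, whose axioms hold up to coherent isomorphism. Call one *strictifiable* if it receives a map from an operadic category that is fully faithful, surjective on objects, and does not duplicate units. Between operadic categories, such maps preserve the category of operads (Proposition 3).

**Theorem B.** *A weak operadic category is strictifiable if and only if all its holonomy groups are trivial.*

**Theorem C.**

1. *There is a unary weak operadic category, with six isomorphism classes of objects and finite hom-sets, that receives no fully faithful and essentially surjective map from any operadic category.*
2. *There is a computable family of simplicial finite groupoids $X_w$, each a unary weak operadic category, such that $\{w: X_w\text{ is strictifiable}\}$ is undecidable.*

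So the holonomy condition cannot be replaced by any algorithmically checkable condition, such as a finite list of further coherence diagrams.

The last equivalence in Theorem A uses the theorem of [GKW]. Our weak notion is the one dictated by their monad. I do not prove a comparison with the non-unary definition sketched in [BKW].

**Conventions.** Limits and colimits of spaces and groupoids are homotopy limits and colimits. Categories are identified with their nerves. Segal objects are not required to be complete. We use the Barr–Beck–Lurie theorem [Lu, 4.7.3.5] and its dual in the following form: a conservative right adjoint is monadic if its domain has geometric realisations and it preserves them.

## 2. Level trees

A *chain* of height $n$ is a diagram $A=(A_0\to\dots\to A_n)$ in $\mathbb F$. It is a *tree* if $A_n=1$. For $a\in A_n$, let $A|a$ be the tree obtained by replacing each $A_k$ with the preimage of $a$, renumbered monotonically.

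The category $\Theta$ has trees as objects. A morphism $B\to A$, where the heights are $m$ and $n$, is a pair
$$(\alpha\colon[m]\to[n],\ a\in A_{\alpha(m)})\quad\text{with}\quad B=(\alpha^*A)|a .$$
Equivalently, it is $\alpha$ together with monotone injections $B_k\to A_{\alpha(k)}$ forming pullback squares. This description defines composition. The category $\Theta$ is an ordered variant of the categories of level trees in [Ba, CHH].

A morphism is *root-preserving* if $\alpha(m)=n$, *leaf-preserving* if $\alpha(0)=0$, and *active* if it is both. Let $j\colon\Theta^\top\to\Theta$ be the inclusion of the root-preserving maps. Let $i\colon\Delta^\top\to\Delta$ be the inclusion of the maps preserving last elements. Trees form a presheaf $T$ on $\Delta^\top$, and $\Theta^\top$ is its category of elements.

For a presheaf $X$ on $\Theta$ or $\Theta^\top$, put
$$X_n=\coprod_{A\text{ of height }n}X(A).$$
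This identifies presheaves on $\Theta^\top$ with presheaves on $\Delta^\top$ over $T$.

Adjoining a last element is left adjoint to $i$. Restriction along it gives a functor $U$ to simplicial objects, with $(UX)_n=X_{n+1}$. We have $U\dashv i^*$, with unit the top degeneracy $s_n\colon X_n\to X_{n+1}$. Also $UT=\mathbb F$.

Call $X$ *Segal* if $UX$ is a Segal object. Let $\mathrm{Op}(\mathcal V)$ and $\mathrm{Loc}(\mathcal V)$ consist of the $\mathcal V$-valued Segal presheaves on $\Theta$ and on $\Theta^\top$, respectively.

For Segal $X$, the points of $X_1$ are its *objects*, and those in the image of $s_0\colon X_0\to X_1$ are its *units*. A point $f\in X_2$ is a morphism $d_1f\to d_0f$. A point $x\in X_n$ is a chain $x[0]\to\dots\to x[n]$ ending in a unit, where $x[k]$ is the restriction of $x$ along $(k,n)\colon[1]\to[n]$.

On set-valued presheaves on $\Delta^\top$, the functor $U$ preserves limits. It is conservative because $X_0$ is a retract of $X_1$. So it is comonadic, and its comonad is upper décalage. A décalage coalgebra structure on a category is a choice of local terminal objects [GKW, §3]. Hence
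$$\mathrm{Loc}(\mathrm{Set})\simeq\mathrm{Cat}_{\ell t}/\mathbb F. \tag{1}$$

The trees with every $A_k=1$ form a sieve in $\Theta$ isomorphic to $\Delta$. Call a presheaf *unary* if it is empty on all other trees. Unary Segal presheaves are thus the simplicial spaces with Segal upper décalage.

## 3. Proof of Theorem A

Let $\mathbf B$ have as objects the small categories $C$ with a functor $|{-}|\colon C\to\mathbb F$. A morphism is a functor $F$ with a natural transformation $\nu_c\colon|c|\to|Fc|$ such that *each $\nu_c$ is a monotone injection and each naturality square is a pullback*. This is a wide subcategory of $\mathrm{Cat}/\!/\mathbb F$.

Let $\mathrm{Cat}(\mathcal V)$ denote the Segal objects in $\mathcal V$. Let $h\colon\mathrm{Cat}(\mathcal V)\to\mathrm{Cat}$ be left adjoint to the nerve, where $\mathrm{Cat}$ is a 1-category. Define
$$\mathbf B(\mathcal V)=\mathrm{Cat}(\mathcal V)\times_{\mathrm{Cat}}\mathbf B .$$
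Its objects are the Segal objects over $\mathbb F$. From the definition,
$$\mathrm{Map}_{\mathbf B(\mathcal V)}(C',C)\simeq\coprod_{(\lambda,\nu)\in\mathbf B(hC',\mathbb F)}\mathrm{Map}_{/\mathbb F}\big((C',\lambda),C\big). \tag{2}$$
The functor $U$ gives $\mathrm{Loc}(\mathcal V)\to\mathrm{Cat}(\mathcal V)/\mathbb F\to\mathbf B(\mathcal V)$, which we again call $U$.

**Step 1: a functor $\bar G\colon\mathbf B(\mathcal V)\to\mathrm{Op}(\mathcal V)$.** For $C\in\mathbf B$ and a tree $A$ of height $m$, let $\bar GC(A)$ be the set of pairs $(c,a)$ with $c=(c_0\to\dots\to c_m)$, $a\in|c_m|$ and $(|c|)|a=A$.

A morphism $(\alpha,b)$ of $\Theta$ acts by $(c,a)\mapsto(\alpha^*c,b)$, using the inclusions $A_k\subseteq|c_k|$. A morphism $(F,\nu)$ of $\mathbf B$ acts by $(c,a)\mapsto(Fc,\nu a)$. This preserves the tree $A$ because $\nu$ is cartesian and monotone. The two actions commute.

For $C\in\mathbf B(\mathcal V)$, put $\bar GC(A)=\bar G(hC)(A)\times_{(hC)_m}C_m$. This is functorial in $A$ and $C$. Writing $C(A')$ for the fibre of $C_m$ over a chain $A'$, we have
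$$\bar GC(A)=\coprod_{(A',a)\,:\,A'|a=A}C(A'). \tag{3}$$
Put $G=j^*\bar G$. As presheaves on $\Delta^\top$,
$$GC\simeq i^*C\times_{i^*\mathbb F}G\mathbb F. \tag{4}$$
So $UGC$ is the base change of the upper décalage of $C$ along the map $\{(c,a):a\in|c|\}\to C_0$ of constant simplicial spaces. It is therefore Segal.

**Step 2: $U\dashv G$.** Using (4), define $\eta\colon X\to GUX$ by the unit $X\to i^*UX$ and the composite $X\to T\to G\mathbb F$, where $A\mapsto(A,1)$. It induces
$$\Phi\colon\mathrm{Map}_{\mathbf B(\mathcal V)}(UX,C)\to\mathrm{Map}_{/T}(X,GC),$$
lying over the equivalence $\mathrm{Map}(UX,C)\simeq\mathrm{Map}(X,i^*C)$. By (2) and (4), both sides of $\Phi$ are obtained from the case $C=\mathbb F$ by base change along $\mathrm{Map}(UX,C)\to\mathrm{Map}(UX,\mathbb F)$. So we may take $C=\mathbb F$, where both sides are sets.

Fix $\lambda\colon UX\to\mathbb F$, with transpose $\hat\lambda\colon X\to i^*\mathbb F$. Since $[0]$ is initial in $\Delta^\top$, a lift of $\hat\lambda$ to a map $X\to G\mathbb F$ over $T$ is a choice of $a_u\in\lambda(s_0u)$, for each $u\in\pi_0X_0$, such that
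$$A=\hat\lambda(x)|a_u\quad\text{for every }x\in X(A)\text{ ending in }u. \tag{5}$$

Now let $\nu\colon|{-}|\Rightarrow\lambda$ be cartesian, with monotone injective components. Units have cardinality $1$, so $\nu$ selects elements $a_u$, and these satisfy (5). The square for the map from an object $x$ to its unit $u$ forces $\nu_x$ to be the monotone inclusion of the fibre over $a_u$. Conversely, if (5) holds, these fibre inclusions form such a transformation. Thus $\Phi$ is bijective.

**Step 3: $U$ is comonadic.** It is conservative because $X_0$ is a retract of $X_1$. Totalisations exist in $\mathrm{Loc}(\mathcal V)$ and are computed tree by tree, so they are preserved by the functor to $\mathrm{Cat}(\mathcal V)/\mathbb F$. Coproducts of spaces over a fixed index set commute with totalisations. By (2), the functor $\mathrm{Cat}(\mathcal V)/\mathbb F\to\mathbf B(\mathcal V)$ therefore preserves totalisations too.

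Hence $\mathrm{Loc}(\mathcal V)\simeq\mathbf B(\mathcal V)^{\mathsf D}$ for $\mathsf D=UG$, and $\tilde{\mathsf D}=GU$.

**Step 4: the algebras.** On presheaves of spaces, $j^*$ is a conservative right adjoint that preserves colimits, so it is monadic. We compute its left adjoint $j_!$.

Let $A$ have height $m$. A morphism $(\alpha,a)$ from $A$ to a tree of height $n$ factors uniquely as a morphism $(\delta_{m+1},a)\colon A\to\tilde A$, with $\tilde A$ of height $m+1$, followed by a root-preserving map. The latter extends $\alpha$ by $m+1\mapsto n$. So each component of the comma category $A/j$ has an initial object, and
$$j_!X(A)\simeq\coprod_{(\delta_{m+1},a)\colon A\to\tilde A}X(\tilde A).$$
A tree of height $m+1$ is the same thing as a chain of height $m$. By (3), this sum is $\bar GUX(A)$.

The map $j_!X\to\bar GUX$ adjoint to $\eta$ realises this identification, since it sends $x$ in the summand $(\tilde A,a)$ to $(d_{m+1}s_{m+1}x,a)=(x,a)$. Hence $j_!$ carries $\mathrm{Loc}(\mathcal V)$ into $\mathrm{Op}(\mathcal V)$, which is the full preimage of $\mathrm{Loc}(\mathcal V)$ under $j^*$. So $j^*\colon\mathrm{Op}(\mathcal V)\to\mathrm{Loc}(\mathcal V)$ is monadic.

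The factorisation $G=j^*\bar G$ induces a morphism of monads $j^*j_!\to GU$. We have just shown that it is an equivalence.

**Step 5: sets.** Here $UGC=\sum_{x,\ i\in|x|}C/x$, and $(x,i,f)$ has cardinality $|f|^{-1}(i)$. By Step 2, the counit is the domain functor together with the inclusions $|f|^{-1}(i)\subseteq|\mathrm{dom}f|$. The unit sends $x$ to $(u,1,x\to u)$, where $u$ is the unit in its component.

These are the formulas of [GKW, §6]. So, under (1), our adjunction is a restriction of theirs, and $\tilde{\mathsf D}=\tilde{\mathsf D}_m$. Their main theorem now gives $\mathrm{OpCat}\simeq\mathrm{Op}(\mathrm{Set})$. ∎

Explicitly, $O(A)$ is the set of chains in $O$ that end in a unit and have cardinality $A$. A morphism $(\alpha,a)$ acts by restricting along $\alpha$ and taking fibres over $a$. From now on we identify $O$ with this presheaf.

If one allows a simplicial set of objects, rigidification is always possible. The argument is modelled on the case of internal categories [Ho].

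**Proposition 1.** *Every object of $\mathrm{Op}(\mathrm{Spaces})$ is represented by a simplicial object in $\mathrm{OpCat}$.*

*Proof.* We have $U\Theta(-,A)=\coprod_{k,\ a\in A_k}\Delta^k$. Hence coproducts of representables are operadic categories. Every simplicial presheaf is objectwise weakly equivalent to one that is a coproduct of representables in each degree [Du, §2]. ∎

## 4. Weak operadic categories and covers

For $X\in\mathrm{Op}(\mathrm{Spaces})$, let $\mathrm{Hom}(x,y)$ be the fibre of $(d_1,d_0)\colon X_2\to X_1\times X_1$ over $(x,y)$.

**Definition.** $X$ is a *weak operadic category* if $X_0$ and all $\mathrm{Hom}(x,y)$ are sets, and $s_0\colon X_1\to X_2$ is a monomorphism.

The last condition says that the paths from $x$ to $y$ in $X_1$ embed in $\mathrm{Hom}(x,y)$. So $X$ has an ordinary underlying category, and $X_1$ is a groupoid of distinguished isomorphisms in it. All $X_n$ are then groupoids. Fibres are functorial in the distinguished isomorphisms, and the operadic axioms hold up to coherent distinguished isomorphisms. The operadic categories are exactly the weak ones for which $X_1$ is a set.

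**Definition.** A map $Y\to X$ of weak operadic categories is a *cover* if:

- it is bijective on hom-sets;
- the fibres of $Y_1\to X_1$ are nonempty;
- the fibres over units are contractible.

A *strictification* of $X$ is a cover $O\to X$ with $O$ an operadic category.

For a cover, $Y_0\to X_0$ is bijective, because its fibres are retracts of the fibres over units. The functor $Y_1\to X_1$ is faithful, so its fibres are sets. The Segal condition gives
$$Y_n\simeq X_n\times_{X_1^{\,n}}Y_1^{\,n}\qquad(n\ge1), \tag{6}$$
via the objects $x[0],\dots,x[n-1]$. Covers are closed under composition and pullback.

**Lemma 2.** *If $Y\to X$ is a cover, then $Y$ is strictifiable if and only if $X$ is. Any two strictifications of $X$ are covered by a common operadic category.*

*Proof.* A strictification of $Y$ composes to give one of $X$. Conversely, let $O\to X$ be a strictification. Then $O\times_XY$ covers both $Y$ and $O$. It is set-valued because it covers $O$. Taking $Y$ strict gives the second assertion. ∎

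So allowing zigzags of covers would not change the notion of strictifiability. Together with Lemma 2, the next result shows that all strictifications of $X$ have equivalent categories of operads.

Recall from [BM] that an $O$-operad in a symmetric monoidal category consists of objects $P(x)$, maps $I\to P(u)$ for the units $u$, and maps
$$\mu_f\colon P(x)\otimes\bigotimes_{i\in|x|}P(f^{-1}(i))\to P(y)\qquad(f\colon y\to x).$$
These are associative for composable pairs. They are unital for identities and for maps to units.

**Proposition 3.** *A cover $F\colon O'\to O$ of operadic categories induces an equivalence from $O$-operads to $O'$-operads.*

*Proof.* Call a morphism of $O'$ *vertical* if $F$ sends it to an identity. Between two objects with the same image there is exactly one vertical morphism. The fibres of a vertical $e\colon x'\to x$ lie over units, so they are units. For an $O'$-operad $P$, inserting the unit maps into $\mu_e$ therefore gives $e^*\colon P(x)\to P(x')$.

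Fibre maps $e^f_i$ of a vertical morphism are vertical. Whenever the composites are defined, associativity gives
$$e^*\circ\mu_f=\mu_{fe}\circ\Big(1\otimes\bigotimes_i(e^f_i)^*\Big),\qquad \mu_f\circ(e^*\otimes1)=\mu_{ef}. \tag{7}$$
For the second equation, note that each fibre map $f^e_i$ has a unit as its target. So $(ef)^{-1}(i)=f^{-1}(i)$, and the unit law applies to $\mu_{f^e_i}$.

The second equation and $\mathrm{id}^*=\mathrm{id}$ show that the maps $e^*$ coherently identify all $P(x)$ with given $Fx$. Call the resulting object $Q(Fx)$. Two lifts of a morphism of $O$ differ by vertical morphisms on either side, so by (7) the maps $\mu_f$ descend to $Q$. Composable pairs and units lift, so $Q$ is an operad, and $F^*Q\cong P$.

Finally, an operad map $F^*Q\to F^*Q'$ commutes with the maps $e^*$, which are identities there. So it descends uniquely. ∎

The condition on units is needed. The décalage of a nontrivial group is a unary operadic category whose underlying category is equivalent to a point. Its operads are graded monoids rather than monoids.

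## 5. Holonomy and the proof of Theorem B

Let $X$ be a weak operadic category. Let $\mathcal X\to\Theta$ be its category of elements, a small category fibred in groupoids. Objects of $\mathcal X$ inherit a height, and morphisms inherit the adjectives of §2. Since $\Theta$ has no nontrivial automorphisms, for $x$ of height $1$ the group $\mathrm{Aut}(x)$ is its automorphism group in $X_1$.

Let $\mathcal X^\bot$ be the wide subcategory of leaf-preserving morphisms, and put
$$M=\mathcal X^\bot[\text{active}^{-1}].$$
Each $x$ becomes isomorphic to $x[0]$ in $M$. A morphism $f\colon y\to z$ of $X$ and an element $i\in|z|$ give an arrow $f^{-1}(i)\to y$ in $M$. So $M$ is a category of formal fibre inclusions. For 2-Segal sets such a category appears in [Ha].

Define a presheaf on $M$ by
$$R_0(x)=\Big(\coprod_{z\in M}M(x,z)\Big)\Big/\sim .$$
Here $\sim$ is generated by $m\sim e\circ m$, for all $m\colon x\to u$ and $e\colon u\to z$ with $u$ of height $0$.

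**Definition.** The *holonomy groups* of $X$ are the stabilisers of the actions of $\mathrm{Aut}(x)$ on $R_0(x)$, for $x$ of height $1$.

A *framing* of $X$ is a presheaf $R$ of nonempty sets on $M$ such that $R(u)$ is a point in height $0$, and $\mathrm{Aut}(x)$ acts freely on $R(x)$ in height $1$.

Theorem B is contained in the following.

**Theorem 4.** *The following are equivalent:*

(a) *$X$ is strictifiable;*

(b) *$X$ has a framing;*

(c) *all holonomy groups of $X$ are trivial.*

*Proof.* **(c)⇒(b).** The set $R_0(x)$ contains the class of $\mathrm{id}_x$. If $u$ has height $0$, every $e\colon u\to z$ is equivalent to $\mathrm{id}_u$. So $R_0$ is a framing.

**(b)⇒(c).** Given a framing $R$, choose $r_z\in R(z)$ for each $z$. The assignment $(m\colon x\to z)\mapsto m^*r_z$ respects $\sim$, because $R$ is a point in height $0$. It defines a natural map $R_0\to R$. An action that maps equivariantly to a free action is free.

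**(b)⇒(a).** Let $x$ lie over a tree $A$ of height $n$. For $0\le k\le n$, choose a lift $x^k\to x$ of the inclusion of the tree $A_k\to\dots\to A_n$.

If $f\colon y\to x$ lies over $(\alpha,a)$, then $y^k\to y\to x$ factors through a unique morphism $f^k\colon y^k\to x^{\alpha(k)}$, and $f^k$ is leaf-preserving. By uniqueness these morphisms are compatible with composition. Hence
$$S(x)=\prod_{k=0}^nR(x^k),\qquad (f^*s)_k=(f^k)^*s_{\alpha(k)}$$
defines a presheaf on all of $\mathcal X$. It classifies a map $Y\to X$ of presheaves on $\Theta$ with fibres $S(x)$.

The map $x[k]\to x^k$ is active, and $R(x^n)$ is a point. So $S(x)\to\prod_{k<n}S(x[k])$ is bijective, which is (6). It follows that $Y$ is Segal and that $Y\to X$ is an equivalence on hom-spaces.

In height $0$, the set $S(x)$ is a point, so $Y_0\simeq X_0$. In height $1$ we have $S(x)=R(x)$, which is nonempty. It is a point when $x$ is a unit, because $s_0u\to u$ is active.

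Finally, $Y_1$ is a set, because each $\mathrm{Aut}(x)$ acts freely on $S(x)$. As the hom-spaces are sets, $Y_2$ is a set, and then so is every $Y_n$. By Theorem A, $Y$ is an operadic category. It covers $X$.

**(a)⇒(b).** Let $S$ be the presheaf on $\mathcal X$ of fibres of a strictification. By (6) and the condition on units,
$$S(x)\cong\prod_{k=0}^nS(x[k]).$$
All factors are nonempty, and the last is a point. Root-preserving morphisms act by reindexing the coordinates.

*Claim. If $f\colon y\to x$ is leaf-preserving, then $(f^*s)_0$ depends only on $s_0$.*

Precomposing with $y[0]\to y$, we may assume that $y$ has height $1$. Then $f$ lies over $((0,l),a)$ for some $l$. It suffices to prove $f^*s=f^*s'$ when $s$ and $s'$ differ only in one coordinate $k$, with $0<k<n$.

If $l\ne k$, then $f$ factors through the face $d_kx\to x$, on which $s$ and $s'$ agree.

Suppose $l=k$. Let $\bar x\to x$ lift the degeneracy $\sigma_k\colon[n+1]\to[n]$. Let $p,p'\colon x\to\bar x$ be its sections over $\delta_{k+1}$ and $\delta_k$. The element
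$$t=(s_0,\dots,s_k,s'_k,s_{k+1},\dots,s_n)\in S(\bar x)$$
satisfies $p^*t=s$ and $p'^*t=s'$.

Similarly, let $\pi\colon\bar y\to y$ lift $\sigma_1\colon[2]\to[1]$, with sections $r,r'$ over $(\delta_2,1)$ and $(\delta_1,1)$. Let $g\colon\bar y\to\bar x$ be the lift of $f\pi$ over $((0,k,k+1),a)$. Then $gr=pf$ and $gr'=p'f$. Indeed, in each equation both sides have the same image in $\Theta$ and the same composite to $x$.

The objects $\bar y[1]$ and $\bar y[2]$ are units, so $\pi^*\colon S(y)\to S(\bar y)$ is bijective. Its left inverses $r^*$ and $r'^*$ therefore coincide. Hence
$$f^*s=r^*g^*t=r'^*g^*t=f^*s',$$
which proves the claim.

By the claim, $R(x)=S(x[0])$ is a quotient presheaf of $S$ on $\mathcal X^\bot$. An active map $y\to x$ induces $y[0]\cong x[0]$, so $R$ descends to $M$. Its values are nonempty, and they are points in height $0$. In height $1$, the group $\mathrm{Aut}(x)$ acts freely on $R(x)=S(x)$, because the strictification has a set of objects. So $R$ is a framing. ∎

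### Two applications

The first contains the two previously known cases, operator categories and categories with kernels.

**Corollary 5.** *Let $C$ be a small category with a terminal object $1$, finite sets of points $C(1,c)$, and pullbacks along points. Then $C$ is equivalent to an operadic category whose fibres are these pullbacks.*

*Proof.* Let $\mathcal X$ have as objects the chains $c_0\to\dots\to c_n$ with $c_n$ terminal and a linear order on each $C(1,c_k)$. A morphism $c'\to c$ is a map $\alpha$ with a cartesian transformation $c'\Rightarrow\alpha^*c$ that is monotone on points. Taking points gives a functor $\mathcal X\to\Theta$. It is fibred in groupoids by the universal property of pullbacks. Chains glue, so it defines a weak operadic category, whose hom-sets are those of $C$.

A leaf-preserving morphism induces a monomorphism $c'_0\to c_0$, which is invertible if the morphism is active. Let $R(c)$ be a point if $c_0$ is subterminal, and the set of all monomorphisms out of $c_0$ otherwise. This is a presheaf, since subobjects of subterminal objects are subterminal.

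Automorphisms act freely on monomorphisms, and subterminal objects have no nontrivial automorphisms. So $R$ is a framing. ∎

For a large class of decomposition (2-Segal) groupoids the criterion is local.

**Corollary 6.** *Let $X$ be a unary weak operadic category whose lower décalage is also Segal. Suppose that, for $t\in X_2$, the edge $d_2t$ is a unit whenever $d_1t$ is. Then $X$ is strictifiable if and only if every automorphism $\theta$ in $X_2$ with $d_1\theta=\mathrm{id}$ has $d_2\theta=\mathrm{id}$.*

*Proof.* Let $R$ be a framing, and let $\theta\in\mathrm{Aut}(t)$ have $d_1\theta=\mathrm{id}$. Since $R(t)\cong R(d_1t)$, the automorphism $\theta$ acts trivially on $R(t)$. So $d_2\theta$ fixes the nonempty image of $R(t)\to R(d_2t)$, and is therefore trivial.

Conversely, let $H$ be the homotopy category of the lower décalage. Its arrows $e\to z$ are the isomorphism classes of triangles $t$ with identifications $d_2t\cong e$ and $d_1t\cong z$. Send $x\in X_n$ to $x[0]$. Send a leaf-preserving $y\to x$ over $\alpha\colon[m]\to[n]$ to the triangle $(0,\alpha(m),n)$ of $x$. This defines a functor $M\to H$.

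By hypothesis the units form a sieve in $H$. So we may define a presheaf by letting $R(e)$ be a point for units and $\coprod_zH(e,z)$ otherwise. The stabiliser of the class of $t$ consists of the $d_2\theta$ with $\theta\in\mathrm{Aut}(t)$ and $d_1\theta=\mathrm{id}$, so it is trivial.

It remains to see that an automorphism $\sigma$ of a unit is trivial. The automorphism $s_1\sigma$ of $s_1s_0u\cong s_0s_0u$ has the form $s_0\rho$, because $s_0$ is a monomorphism. Hence $\sigma=d_1s_1\sigma=\rho=d_0s_1\sigma=s_0d_0\sigma$. This is trivial because $X_0$ is a set. Thus $R$ is a framing. ∎

## 6. Proof of Theorem C

### A twisted cone

Call a simplicial set $K$ *bipartite* if:

- it has one vertex and no nondegenerate simplices above dimension $2$;
- its nondegenerate edges split into classes $E_0$ and $E_1$, with $d_0t\in E_0$ and $d_1t\in E_1$ for every nondegenerate triangle $t$.

The upper décalage of such a $K$ is Segal. Indeed, its nondegenerate simplices are the nondegenerate simplices of $K$ of positive dimension, together with the top degeneracies of all nondegenerate simplices of $K$. These form the nerve of the category with objects $E_0\sqcup E_1$, an arrow $d_1t\to d_0t$ for each $t$, and an adjoined terminal object $1$.

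Let $L\to K$ be a map from a one-vertex simplicial set such that
$$L_m\cong L_1\times_{K_1}K_m\quad\text{via the edge }(0,m),\qquad m\ge1. \tag{8}$$
Let $c$ be a normalised 2-cocycle on $L$ with values in $\mathbb Z/2=\langle J\rangle$. It classifies a map from $L$ to the constant simplicial space $B^2(\mathbb Z/2)$. Let $P$ be the fibre of this map.

Then $|P|\to|L|$ is the principal $B(\mathbb Z/2)$-fibration classified by $c$, and $P_m\simeq L_m\times_{|L|}|P|$. Consequently $P_0=B(\mathbb Z/2)$, and (8) holds with $P$ in place of $L$.

Let $X=K\sqcup_P(\Delta^0\star P)$, where $\star$ is the join. Thus
$$X_n=K_n\sqcup P_{n-1}\sqcup\dots\sqcup P_0\sqcup\mathrm{pt}.$$
The summands consist of the simplices whose first $r$ vertices lie at the apex, for $r=0,1,\dots,n+1$ respectively.

**Lemma 7.** *$X$ is a unary weak operadic category.*

*Proof.* The Segal condition says that an $(n+1)$-simplex is freely glued from its triangles $(k,k+1,n+1)$, for $0\le k<n$. We check this for each $r$.

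- For $r=0$ it is the condition for $K$.
- For $1\le r\le n$ it is $P_m\simeq P_1\times_{K_1}K_m$, with $m=n+1-r$.
- For $r=n+1$ all the spaces involved are $P_0$, and for $r=n+2$ they are points.

The set $X_0$ has two elements. The objects of $X$ are the edges of $K$, the isolated unit at the apex, and one object $Z\in P_0$ with $\mathrm{Aut}(Z)=\langle J\rangle$.

For $k\in K_1$, the space $\mathrm{Hom}(Z,k)$ is the set of edges of $L$ over $k$. Also $\mathrm{Hom}(Z,Z)=\langle J\rangle$. The remaining hom-spaces are clearly sets. Finally, $s_0\colon X_1\to X_2$ is injective on $K_1$ and is the identity on the other summands. ∎

When $K$ and $L$ are finite, $X$ has an explicit model in finite groupoids. An object of $P_m$ is a simplex $x\in L_m$ with a normalised 1-cochain $\beta$ on $\Delta^m$ such that $\delta\beta=x^*c$. A morphism $(x,\beta)\to(x,\beta')$ is a 0-cochain with coboundary $\beta'-\beta$.

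### Proof of part 1

Let $K$ have nondegenerate edges $y,x_1,x_2$ and nondegenerate triangles $f_1,f_2$, with
$$d_0f_i=x_i,\qquad d_1f_i=y,\qquad d_2f_i\text{ degenerate}.$$
Let $L$ have edges $g_1,g_2$ over $y$ and $h_i$ over $x_i$. Give it four triangles $t_{ij}$ over $f_i$, with
$$d_0t_{ij}=h_i,\qquad d_1t_{ij}=g_j,\qquad d_2t_{ij}\text{ degenerate}.$$

The map $L\to K$ preserves nondegenerate simplices, and degeneracies preserve the edge from the first to the last vertex. So it suffices to check (8) on nondegenerate simplices, where it is immediate.

Let $c$ be $1$ on $t_{11}$ and $0$ on every other triangle. The resulting $X$ has six pairwise non-isomorphic objects: $Z,y,x_1,x_2,1$ and the apex unit.

Suppose that $O\to X$ is fully faithful and essentially surjective, with $O$ strict. Then $O$ is unary, hence a simplicial set. Let $L'_m\subseteq O_{m+1}$ consist of the simplices sent to the summand $P_m$. These form a simplicial set $L'$ with maps $L'\to P\to L$. In particular, the class of $c$ pulls back to zero on $L'$.

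Choose objects $\tilde Z,\tilde y,\tilde x_i$ of $O$ over $Z,y,x_i$. The morphisms $g_j,f_i,h_i$ lift uniquely to $\tilde g_j,\tilde f_i,\tilde h_i$. The composable pair $(\tilde g_j,\tilde f_i)$ is a 3-simplex of $O$, and so gives a triangle $\tilde t_{ij}$ of $L'$ over $t_{ij}$. Its faces are $\tilde h_i$, $\tilde g_j$, and the fibre map
$$\tilde h_i^{-1}(1)\to\tilde f_i^{-1}(1)$$
induced by $\tilde g_j$.

The target of this fibre map lies over the unit $1$. By full faithfulness, there is at most one morphism to it from any given object. So the third face does not depend on $j$.

It follows that $\sum_{i,j}\tilde t_{ij}$ is a cycle modulo $2$. The pullback of $c$ takes the value $1$ on it, a contradiction. ∎

### Proof of part 2

Consider a finite group presentation of the form
$$\Gamma=\big\langle\Sigma,J\ \big|\ J^2=1,\ J\text{ central},\ \rho=J^{\varepsilon(\rho)}\ (\rho\in\mathcal R)\big\rangle, \tag{9}$$
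where each $\rho$ is a word in $\Sigma^{\pm1}$.

Let $E_0$ consist of the empty word $e$, the letters in $\Sigma^{\pm1}$, and all initial segments of the words $\rho$, including the words themselves. Form the following finite list of quadruples $(a,b,d;\varepsilon)$:

- $(e,a,a;0)$ and $(a,e,a;0)$, for $a\in E_0$;
- $(s,s^{-1},e;0)$, for $s\in\Sigma^{\pm1}$;
- $(p,s,ps;0)$, whenever $s$ is a letter and $ps\in E_0$;
- $(\rho,e,e;\varepsilon(\rho))$, for $\rho\in\mathcal R$.

With $J$ central and $J^2=1$, the relations $ab=J^\varepsilon d$ again present $\Gamma$. Moreover, in any semigroup, elements satisfying all the relations $ab=d$ generate a group with identity $e$.

Let $K$ be the bipartite simplicial set with nondegenerate edges $E_0$, and with one further edge $t$ and two triangles for each quadruple. These triangles have faces
$$(d_2,d_0,d_1)=(a,b,t)\qquad\text{and}\qquad(d_2,d_0,d_1)=(\text{degenerate},d,t).$$
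Let $c$ be $\varepsilon$ on the first and $0$ on the second. Take $L=K$ and form $X$.

The fibration $|P|\to|K|$ is trivial over the 1-skeleton. Each 2-cell imposes the relation that its boundary word equals $J^{c(\text{cell})}$. By van Kampen's theorem $\pi_1|P|\cong\Gamma$, and $J$ is the image of the generator of $\mathrm{Aut}(Z)$.

**Lemma 8.** *$X$ is strictifiable if and only if $J\ne1$ in $\Gamma$.*

*Proof.* Suppose $J\ne1$. Call a simplex of $X$ *mixed* if it lies in a summand $P_m$, that is, if its first vertex is the apex and its last is not. For mixed $x$, let $R(x)$ be the fibre of the universal cover of $|P|$ over the image of $x$. For other $x$, let $R(x)$ be a point.

The non-mixed simplices form a sieve, so $R$ is a presheaf. Active maps preserve and reflect mixedness, so $R$ inverts them. The only object with nontrivial automorphisms is $Z$, and $\langle J\rangle$ acts freely on the $\Gamma$-torsor $R(Z)$. Thus $R$ is a framing, and Theorem 4 applies.

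Conversely, let $R$ be a framing. Regard each point of $P_m$ as an $(m+1)$-simplex of $X$ with one vertex at the apex. The simplicial operators of $P$ become leaf-preserving maps, and those preserving the last vertex become active. So $R$ classifies a map $Q\to P$ of simplicial spaces with
$$Q_m\simeq P_m\times_{P_0}Q_0\simeq K_m\times Q_0$$
via the last vertex. Since $J$ acts freely on $R(Z)$, the space $Q_0$ is a nonempty set. Hence $Q$ is a simplicial set.

An edge $k$ of $K$ acts on $Q_0$ by $[k]q=d_1(k,q)$. The degenerate edge acts as the identity, and the triangles give $[a][b]=[t]=[d]$. So the maps $[a]$, for $a\in E_0$, generate a group with identity $[e]$. Every edge therefore acts bijectively on the nonempty subset $[e]Q_0$.

The simplices of $Q$ with last vertex in this subset form a nonempty covering of $K$, and this covering factors through $P$. Coverings induce isomorphisms on $\pi_2$, so $\pi_2|P|\to\pi_2|K|$ is surjective. The exact sequence
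$$\pi_2|P|\to\pi_2|K|\to\mathbb Z/2\to\pi_1|P|$$
now gives $J\ne1$. ∎

It remains to see that the triviality of $J$ in (9) is undecidable. This is known (compare [Sl], from which the use of a central involution is borrowed), and we include a short argument.

By the Novikov–Boone theorem, there is a finitely presented group $H$ with unsolvable word problem [Ro, Ch. 12]. For a word $w$ in its generators, put $v=[w,s]\in H*\langle s\rangle$ and
$$\Gamma_w=\big\langle H,s,t,J\ \big|\ J^2=1,\ J\text{ central},\ tvt^{-1}v^{-1}=J\big\rangle .$$

If $w=1$ in $H$, then $J=1$. If $w\neq1$, then $v$ has infinite order. In that case $\Gamma_w$ is the HNN extension of $(H*\langle s\rangle)\times\mathbb Z/2$ along the automorphism $v\mapsto vJ$, $J\mapsto J$ of $\langle v,J\rangle\cong\mathbb Z\times\mathbb Z/2$. The base group embeds in an HNN extension, so $J\ne1$.

The simplicial finite groupoid $X_w$ built from $\Gamma_w$ is computable from $w$. By Lemma 8, it is strictifiable exactly when $w\neq1$ in $H$. ∎
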